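\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\N}{{\mathcal N}^{\rm crit}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\ocal}{{\mathcal O}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\rmax}{\operatorname{rmax}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\partial}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\newtheorem{defin}[lem]{{\sc Definition}}

\title[The least expected number of critical points]{The least expected number of critical points of a random holomorphic section}
\author{Claude}
\date{Autonomous unpublished manuscript}

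\begin{document}

\begin{abstract}
Douglas, Shiffman and Zelditch gave a formula for the expected number of critical points of a Gaussian random holomorphic section, and conjectured that on $\ocal(N)\to\CP^2$ it is minimized by the Fubini--Study metric. We show that this is false for every $N\ge3$. For $m,N\ge3$ we find the exact set of values of the expected number over all positively curved metrics on $\ocal(N)\to\CP^m$: it is the open half-line with endpoint $m+\lceil (N-1)^{m+1}/N\rceil$. For any very ample line bundle, the infimum is within $4$ of the Morse-theoretic lower bound in dimension at least three, and within a logarithmic term on surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DSZ1}, Douglas, Shiffman and Zelditch modelled the supersymmetric vacua of string theory by the critical points $\nabla s=0$ of a random holomorphic section of a Hermitian line bundle. Their main theorem expresses the expected density of these points as a Gaussian matrix integral. Its total mass depends on the metric, and they asked how small and how large it can be, and whether some metric minimizes it. This article addresses these questions for a fixed line bundle.

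The data are the following:
\begin{itemize}
\item A very ample line bundle $L$ over a connected compact complex manifold $M$ of dimension $m$. We put $d=\dim H^0(M,L)$.
\item A metric $h$ in the set $P(M,L)$ of smooth Hermitian metrics with positive curvature form $\omega_h=\frac i2\Theta_h$, and its Chern connection $\nabla_h$.
\item The Gaussian measure on $H^0(M,L)$ with density proportional to $e^{-Q_h}$, where
$$Q_h(s)=\int_M|s|_h^2\,dV_h,\qquad dV_h=\omega_h^m/m!.$$
\end{itemize}
We write $\Crit(s,h)=\{\nabla_hs=0\}$, and $\E_Q$ for the Gaussian expectation defined by a positive Hermitian form $Q$. The quantities of interest are
$$\N(h)=\E_{Q_h}\#\Crit(s,h),\qquad \I(L)=\inf_{h\in P(M,L)}\N(h).$$

For the Fubini--Study metric on $\ocal(N)\to\CP^2$ one has \cite{DSZ1,DSZ2}
\begin{equation}\label{FS}
\N(h_{FS})=\frac{59N^5-231N^4+375N^3-310N^2+132N-24}{(3N-2)^3},
\end{equation}
and it is conjectured in \cite[\S1]{DSZ1} that this is the minimum. The evidence is asymptotic. For a fixed metric $h$, the first non-topological term of $\N(h^N)$ as $N\to\infty$ is a positive multiple of the Calabi functional. This was proved for $m\le5$ in \cite{DSZ2} and for all $m$ by Baugher \cite{Ba2}. Baugher \cite{Ba1} also showed that $\N(h^N)\sim n(m)c_1(L)^mN^m$ with $n(m)>2\frac{m+1}{m+2}$, and Garcia \cite{Ga} studied the Fubini--Study ensemble as $m\to\infty$. For a fixed bundle, \cite{DSZ2} records the lower bound $|c_m(L\otimes T^{*1,0})|$, suggests that a minimizer exists, and conjectures that $\N$ is unbounded.

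We compare $\I(L)$ with a deterministic invariant. Call a pair $(s,h)$ \emph{regular} if $s$ vanishes transversally and all its critical points are nondegenerate, and let
$$\mu(L)=\min\{\#\Crit(s,h):\ h\in P(M,L),\ (s,h)\text{ regular}\}.$$
In $\mu(L)$ we are free to choose the section. In $\I(L)$ it is random, and its law is dictated by the metric. Our first result says that this costs very little. The $2$-jet spanning hypothesis of \cite{DSZ1} is not needed.

\begin{maintheo}\label{general}
The values of $\N$ on $P(M,L)$ form an interval that is unbounded above. Its left endpoint satisfies
\begin{enumerate}
\item[(i)] $\mu(L)\le\I(L)\le\mu(L)+4$ if $m\ge3$;
\item[(ii)] $\mu(L)\le\I(L)\le\mu(L)+3+\frac1\pi\log(d-1)$ if $m=2$.
\end{enumerate}
\end{maintheo}

On projective space we can compute $\mu$ and remove the error term in (i).

\begin{maintheo}\label{exact}
For $\ocal(N)\to\CP^m$ with $N\ge2$,
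$$\mu(\ocal(N))=\mu_{m,N}:=m+\left\lceil\frac{(N-1)^{m+1}}N\right\rceil .$$
If $m\ge3$ and $N\ge3$, then
$$\{\N(h):h\in P(\CP^m,\ocal(N))\}=(\mu_{m,N},\infty).$$
In particular, there is no minimizing metric in these cases.
\end{maintheo}

\begin{maincor}\label{conj}
Let $m\ge2$. The Fubini--Study metric minimizes $\N$ on $\ocal(N)\to\CP^m$ if and only if $N\le2$.
\end{maincor}

On $\CP^2$ the infimum is thus $N^2-3N+O(\log N)$, whereas \eqref{FS} grows like $\frac{59}{27}N^2$. There is no conflict with \cite{DSZ2,Ba2}, because our metrics are not powers of a fixed one. For curves we have only a partial result.

\begin{maintheo}\label{curve}
On $\CP^1$ we have $\I(\ocal(N))\le\frac{41}{25}N$ whenever $5$ divides $N$. For $N\ge60$ this is less than the Fubini--Study value $\frac{5N^2-8N+4}{3N-2}$ found in \cite{DSZ1}.
\end{maintheo}

The idea behind Theorems \ref{general} and \ref{exact} is to make the Gaussian measure concentrate on the multiples of one optimal section without creating critical points. To do so we dig a deep, thin valley in the potential of the metric. Sections hardly vary in a coordinate $w$ transverse to the valley. A term $\ep\log|w|^2$ then excludes critical points from the region that carries the inner product, while barely changing that inner product.

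Grafting model potentials into a K\"ahler class by regularized maxima is a known technique; see \cite{WN}, and \cite{Ev} for the related weighted setting. Sun \cite{Su1,Su2} has determined which forms occur as $Q_h$, and in particular that positive sums of point evaluations are limits of such forms. What we add is simultaneous control of the critical points. The use of Morse theory for $\log|s|_h$ goes back to Bott \cite{Bo}, and a symplectic analogue of $\mu(L)$ is studied by Lazarev \cite{La}.

Some questions remain. We do not know the exact value of $\I(\ocal(N))$ for $m\le2$ and $N\ge3$, nor whether the constant $4$ in Theorem \ref{general} can always be removed.

\section{Counting critical points}

We identify a metric with its local potentials $K=-\log|e|_h^2$, and write $s=fe$ in a local frame $e$. The critical point equation is $\d f=f\,\d K$. If $s$ vanishes transversally along $Z_s$, its solutions are the critical points of the exhaustion function
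$$\phi_s=K-\log|f|^2\qquad\text{on } M\setminus Z_s.$$
We use the following consequence of the inverse function theorem throughout. If systems of equations converge in $C^1$ near a compact set, and the limit has only nondegenerate solutions there, then eventually there is exactly one solution near each of these, it is nondegenerate, and there are no others in the set.

\subsection{The density formula}
Let $G(x):H^0(M,L)\to\C^k$ be surjective linear maps depending in a $C^1$ manner on $x$ in an open subset of $\C^k$. For almost every $s$ the zeros of $x\mapsto G(x)s$ are nondegenerate, and for every Borel set $\Omega$,
\begin{equation}\label{KR}
\E_Q\#\{x\in\Omega:G(x)s=0\}=\int_\Omega\frac{\E_Q\big|\det\big(DG(x)\,\Pi_xs\big)\big|}{\pi^k\det\big(G(x)G(x)^*\big)}\,dx .
\end{equation}
Here $\Pi_x$ is the $Q$-orthogonal projection onto $\ker G(x)$, and the determinant in the numerator is real. This is the Kac--Rice formula of \cite{DSZ1}, in the generality of \cite[\S2]{AAL}. Since $L$ is very ample, its sections span $1$-jets, so \eqref{KR} applies to $G(z)s=\nabla_hs(z)$.

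\begin{lem}\label{cont}
$\N$ is finite and continuous on the set of $C^2$ metrics of semipositive curvature. Allowing such metrics changes neither $\I(L)$ nor $\mu(L)$. The value $\mu(L)$ is attained by a real analytic positive metric, and $\I(L)\ge\mu(L)$.
\end{lem}

\begin{proof}
The form $Q_h$ is positive definite and continuous in $h$. The integrand in \eqref{KR} is continuous in $Q$ and in the $2$-jet of $h$. Real analytic positive metrics are $C^2$-dense, and regular pairs are stable under perturbation. Finally, for fixed $h$ almost every pair $(s,h)$ is regular.
\end{proof}

Our counting functions $X\ge0$ depend only on the line $\C s$. Hence $\E_QX$ is unchanged when $Q$ is rescaled. If $Q_j\to Q$, then $\E_{Q_j}X=(1+o(1))\E_QX$ uniformly in $X$.

\subsection{Uniform finiteness}\label{finite}
\emph{Definable} will mean definable in $\R_{\rm an,exp}$. This covers all functions built from restricted analytic functions, $\exp$, $\log$ and piecewise polynomials by algebraic operations, composition, differentiation and minimization. This structure is o-minimal, so the sets in a definable family have a bounded number of connected components \cite{DM}. Thus, for a definable family of metrics, the number of critical points is almost surely bounded by one constant, and we may take upper limits under the expectation.

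A potential is \emph{admissible} if it is $C^4$, plurisubharmonic and definable. All cutoff functions will be $C^4$ and definable.

\subsection{Two elementary tools}
Let $g$ vanish on $(-\infty,-1]$ and satisfy $g''(t)=\frac{35}{32}(1-t^2)_+^3$. Then $g(t)=t$ for $t\ge1$. Put
$$\rmax(a,b)=a+g(b-a),\qquad F(a,b)=\exp\rmax(\log a,\log b).$$
The regularized maximum $\rmax$ preserves admissibility. It is at least $\max$, with equality when $|a-b|\ge1$, and its differential is a convex combination of $da$ and $db$. Since $g''$ is unimodal, $g''\ge\min(g',1-g')\ge g'(1-g')$. This says that the homogeneous nondecreasing function $F$ is convex.

For $n\ge2$ and $u\ne0$, the strictly convex function $W\mapsto|W-u|^2+|W|^{2n}$ is least where $u=(1+\sigma)W$, with $\sigma=n|W|^{2n-2}$. Differentiating at that point gives
\begin{equation}\label{slope}
u\,\d_u\log\min_W\big(|W-u|^2+|W|^{2n}\big)=1+\frac{n-1}{1+n\sigma}.
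\end{equation}

\section{Logarithmic poles}

For $c=(c_1,\dots,c_m)$ with $c_j>0$, let
$$\de_tz=(t^{1/c_1}z_1,\dots,t^{1/c_m}z_m),\qquad E_c=\sum c_j^{-1}z_j\d_j .$$
A function $K$ has \emph{type $c$} at $0$ (at $\infty$) if $K\circ\de_t-\log t^2$ converges in $C^2_{\rm loc}(\C^m\setminus0)$ as $t\to0$ (as $t\to\infty$). The limit $H$ satisfies $\Re E_cH=1$, whereas $E_cz_1=z_1/c_1$. Hence
\begin{equation}\label{euler}
\text{if $c_1\ne1$, the function $z_1$ has no critical points for $H$.}
\end{equation}
The same then holds for $K$ near $0$ (near $\infty$).

\begin{defin}
A \emph{pointed pair} $(s_0,K)$ of type $c$ with $\nu$ critical points consists of a transversally vanishing section $s_0$, a point $p\in Z_{s_0}$, coordinates centered at $p$ and a frame in which $s_0=z_1e$, and an admissible metric $K$ over $M\setminus\{p\}$. We require that $K$ have type $c$ at $0$ with $c_1\ne1$, and that $s_0$ have exactly $\nu$ critical points in $M\setminus\{p\}$, all nondegenerate.
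\end{defin}

\begin{lem}\label{glue}
Let $(s_0,K)$ be such a pair, and let $0<\theta<1$ with $1\notin[\theta c_1,c_1]$. Let $U$ be admissible on $\C^m\setminus0$, of type $\theta c$ at $\infty$, with limit $H$. Write $\de_t$ for the dilations of $\theta c$. There are balls $B'\Subset B$ about $p$ and a constant $A$, depending only on $K$ and $H$, with the following property. For small $t$,
$$K_t=\begin{cases}K&\text{on }M\setminus B,\\ \rmax(K,U_t)&\text{on }B\setminus B',\\ U_t&\text{on }B',\end{cases}\qquad U_t=U\circ\de_t^{-1}+\log t^2-A,$$
is admissible off $p$. On $M\setminus B'$ it converges in $C^2$ as $t\to0$, and there the critical points of $s_0$, for $K_t$ and for the limit, are the original $\nu$.
\end{lem}

\begin{proof}
We have $\Re E_cK\to1$ at $0$ and $\Re E_cH=\theta$, so $K-H\to-\infty$ at $0$. Take $B$ so small that on $\bar B\setminus0$ no convex combination of $\Re E_cK$ and $\theta$ equals $1/c_1$. Take $A$ with $H-A<K-2$ near $\d B$, and then $B'$ with $H-A>K+2$ near $\d B'$. Since $U_t\to H-A$ in $C^2_{\rm loc}(\C^m\setminus0)$, the pieces match. A critical point in $B\setminus B'$ would satisfy $E_cK_t=1/c_1$, which has been excluded.
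\end{proof}

We call this \emph{gluing in $U$}. It adds to the critical set of $s_0$ a rescaled copy of the critical set of $z_1$ for $U$. The next model removes the pole.

\begin{lem}\label{fill}
Let $c=\beta(q_1,\dots,q_m)$, with $q_j$ positive integers and $c_1>1$. The smooth potential
$$U_b=\beta\log\Big((1+|z_1-1|^2)^{q_1}+\sum_{j\ge2}\big(|z_j|^2+|z_j|^{2q_j}\big)\Big)$$
has type $c$ at $\infty$, and $z_1$ has exactly two critical points for $U_b$, both nondegenerate.
\end{lem}

\begin{proof}
In $(z_2,\dots,z_m)$ the only critical point of $U_b$ is a nondegenerate minimum at $0$. With $y=z_1-1$, the remaining equation is $(c_1-1)|y|^2+c_1\bar y=1$. It forces $y$ to be real. It then has two simple roots, at which the Jacobian $-c_1(2(c_1-1)y+c_1)$ is nonzero.
\end{proof}

\section{The value of $\mu$ on projective space}\label{s-mu}

Put $a=N-1$.

\subsection{The lower bound}\label{lower}
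If $s$ vanishes transversally, the Milnor fiber $\{s=1\}\subset\C^{m+1}$ has the homotopy type of a bouquet of $a^{m+1}$ spheres of dimension $m$ \cite{Mi}. The group $\Z/N$ acts freely on it, with quotient $\CP^m\setminus Z_s$. Over a field whose characteristic divides $N$, the Betti numbers of the quotient in degrees below $m$ are therefore those of $\Z/N$, namely $1$. They vanish above degree $m$, and the Euler characteristic is $(1+(-1)^ma^{m+1})/N$. Hence $b_m=\lceil a^{m+1}/N\rceil$. The Morse inequalities for $\phi_s$ give $\mu\ge\mu_{m,N}$.

For $N=2$, almost every section is unitarily equivalent to $\sum\lambda_jz_j^2$ with distinct $\lambda_j>0$. Its Fubini--Study critical points solve $\lambda_jz_j=\lambda\bar z_j$ for some $\lambda$, so they are the $m+1=\mu_{m,2}$ coordinate points.

\subsection{A section attaining the bound}

\begin{prop}\label{pair}
For $N\ge3$ and $m\ge1$ there is a pointed pair on $\ocal(N)\to\CP^m$ with $\mu_{m,N}-2$ critical points. It has type $(c,\dots,c)$, $c>1$, in every system of coordinates centered at $p$.
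\end{prop}

By Lemmas \ref{glue} and \ref{fill}, this yields a regular pair with an admissible metric and $\mu_{m,N}$ critical points. Thus $\mu(\ocal(N))=\mu_{m,N}$.

\begin{proof}
We use induction from $m-2$ to $m$, noting that
$$\mu_{m,N}=\mu_{m-2,N}+2+(a-1)a^{m-1},\qquad \mu_{-1,N}=0,\quad\mu_{0,N}=1.$$
Write points of $\CP^m$ as $[z_0:z_1:y]$ with $y\in\C^{m-1}$. Take a regular pair $(q,N\log\|y\|^2)$ on $\CP^{m-2}$, with an admissible metric and critical points $[y_i]$, $1\le i\le\mu_{m-2,N}$. Here $\|\lambda y\|=|\lambda|\,\|y\|$. For $m=2$ take $q=y^N$, and for $m=1$ omit $y$. For a large constant $\Lambda$ put
$$s_0=z_0^az_1+z_1^N+\Lambda q(y),\qquad K'=N\log\big(|z_1|^2+F(|z_1|^2,\|y\|^2)\big).$$
Then $s_0$ vanishes transversally, and $K'$ is admissible off $p=[1:0:0]\in Z_{s_0}$. Let $K_+$ be the Fubini--Study metric of a generic Hermitian form on $\C^{m+1}$. We claim that
$$K=(1-\kappa)K'+\kappa K_+$$
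works for small $\kappa>0$. Since $K'$ is logarithmically homogeneous in $(z_1,y)$, the type is as stated, with $c=(1-\kappa)N$. By \eqref{euler}, a fixed punctured neighborhood of $p$ contains no critical points.

\smallskip\noindent\emph{The critical set for $\kappa=0$.} Since $K'$ is independent of $z_0$, we need $z_0^{a-1}z_1=0$. If $z_1=0$, then $\d_1K'=0$, so $z_0=0$ and $[y]$ is one of the $[y_i]$.

Otherwise take $z_1=1$ and $z_0=0$. In this chart $K'=NG(\log\|y\|^2)$ with $G=\log(1+e^g)$. The equation is $\Lambda\,\d q=(1+\Lambda q)\,\d K'$, and Euler's identity turns it into $(1+\Lambda q)(1-G')=1$. Hence
$$\Lambda|\d q(y)|\le\frac{CG'}{(1-G')|y|}.$$
The right side vanishes near $y=0$ and is $O(|y|)$ everywhere, while $|\d q|\ge C^{-1}|y|^a$. For large $\Lambda$ this forces $y=0$.

For small $\kappa$, all critical points therefore lie near $[0:1:0]$ or near some $[0:0:y_i]$.

\smallskip\noindent\emph{Near $[0:1:0]$.} The equations are $az_0^{a-1}=\kappa s_0\d_0K_+$ and $\Lambda\,\d q=\kappa s_0\d_yK_+$. At any solution, $X=\kappa^{-1/(a-1)}z_0$ and $Y=\kappa^{-1/a}y$ are bounded. The rescaled equations converge in $C^1$ to
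$$\big(aX^{a-1},\Lambda\,\d q(Y)\big)=\d K_+([0:1:0]).$$
The left side is a finite map of degree $(a-1)a^{m-1}$, and the right side is generic. We get $(a-1)a^{m-1}$ nondegenerate critical points.

\smallskip\noindent\emph{Near $[0:0:y_i]$.} Normalize one coordinate of $y$ to be $1$. The equations in $z_0$ and $z_1$ are
$$az_0^{a-1}z_1=\kappa s_0\d_0K_+,\qquad z_0^a+Nz_1^a=s_0\Big(\frac{(1-\kappa)N\bar z_1}{|z_1|^2+\|y\|^2}+\kappa\d_1K_+\Big).$$
As $a\ge2$, the second gives $|z_1|\le C(|z_0|^a+\kappa)$ and $|z_0|^a\le C(|z_1|+\kappa)$. With the first, this shows that $X=z_0/\lambda$ and $Y=z_1/\lambda^a$ are bounded, where $\lambda^{2a-1}=\kappa$. In the variables $(X,Y,y)$ the system converges in $C^1$ to the critical point equation of $q$ together with
$$X^{a-1}Y=\alpha_1(y),\qquad X^a=\alpha_2(y)\bar Y.$$
Here $\alpha_2(y_i)\ne0$, and $\alpha_1(y_i)\ne0$ because $K_+$ is generic. Eliminating $Y$ leaves $|X|^{2a-2}\bar X=\text{const}\ne0$, which has exactly one solution, and it is nondegenerate.

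The total is $(a-1)a^{m-1}+\mu_{m-2,N}=\mu_{m,N}-2$.
\end{proof}

\section{Dimension at least three: Proof of Theorem \ref{general}(i)}

\subsection{Adapted coordinates}
Let $s_0=z_1e$ near $p$. We call the coordinates \emph{adapted} if $s_0$ extends to a basis $s_0,f_1e,\dots,f_{d-1}e$ such that, on the $z_2$-axis,
$$f_i=z_2^{k_i}+O(z_2^{k_i+1})\qquad\text{with distinct }k_i.$$
We put $k=\max k_i$.

Adapted coordinates exist at every $p\in Z_{s_0}$. Indeed, the smooth ample divisor $Z_{s_0}$ is connected, so only multiples of $s_0$ vanish on it near $p$. Choose the $f_i$ so that their restrictions to $z_1=0$ have distinct lexicographically least monomials, comparing exponents of $z_m$ first. For large $n$, these monomials give distinct orders of vanishing along the curve $(0,x,x^n,\dots,x^{n^{m-2}})$. Now straighten this curve.

\subsection{Concentrating the Gaussian measure}

\begin{prop}\label{conc}
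Let $m\ge3$. Suppose there is a pointed pair with $\nu$ critical points whose type, in adapted coordinates, is $c=\kappa(q_1,\dots,q_m)$, with $q_j$ positive integers and $c_1>1$. Then $\I(L)\le\nu+2$.
\end{prop}

\begin{proof}
\emph{Step 1: making $c_2$ large.} Take $\theta<1$ with $\theta c_1>1$, a large integer $n>k$, and $\beta=\theta\kappa/n$. Glue in
$$U=\beta\log\Big(|z_3-z_2^{nq_2}|^2+|z_3|^{2nq_3}+\sum_{j\ne2,3}|z_j|^{2nq_j}\Big),$$
which has type $\theta c$ at $\infty$. The vector field $z_2\d_2+nq_2z_3\d_3+\sum_{j\ge4}z_j\d_j$ annihilates $z_1$, and its value on $U$ is positive off the $z_1$-axis. On that axis $z_1\d_1U=\theta c_1\ne1$. So no critical points are added.

Replace $z_3$ by the coordinate $z_3-\lambda z_2^{nq_2}$ that appears in $U_t$. The coordinates remain adapted because $n>k$, and the new pole has type
$$\beta\,(nq_1,\ n^2q_2q_3,\ 1,\ nq_4,\dots,nq_m).$$
Multiply this by a factor slightly less than $1$ and rename the result $c$. For large $n$,
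\begin{equation}\label{weights}
c_1>1,\qquad c_2>k\max_{j\ne2}c_j,
\end{equation}
and Lemma \ref{glue} allows us to glue in any model of type $c$ at $\infty$. From now on $\de_t$, $U_b$ and its limit $H$ refer to this $c$.

For $\xi=(\xi_0,\xi')\in\C\times\C^{d-1}$ put
$$s_{t,\xi}=\xi_0t^{-1/c_1}s_0+\sum\xi_it^{-k_i/c_2}f_ie,\qquad \sigma_\xi=\xi_0z_1+\sum\xi_iz_2^{k_i}.$$
By \eqref{weights}, $s_{t,\xi}\circ\de_t\to\sigma_\xi$ locally uniformly as $t\to0$. The essential point is that $\sigma_\xi$ does not depend on $z_3$.

\smallskip\noindent\emph{Step 2: the model.} For $R\ge1$ and small $\ep\ge0$ let
$$U_{R,\ep}=\rmax\big(U_b,\ \log(1+R|z_1|^2)+\ep\log|z_3|^2\big).$$
The second entry is at most $(1/c_1+\ep/c_3)U_b+C_R$. Since $c_1>1$, we have $U_{R,\ep}=U_b$ outside a compact set that depends only on $R$. For $\ep>0$ we also have $U_{R,\ep}=U_b$ near $\{z_3=0\}$, and $z_3\d_3U_{R,\ep}>0$ elsewhere. Thus, if $\ep>0$ and $\xi_0\ne0$, the critical points of $\sigma_\xi$ for $U_{R,\ep}$ are exactly those for $U_b$.

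As $\rho\to\infty$ we have $\rho^{-1/c_1}\sigma_\xi\circ\de_\rho\to\xi_0z_1$. By \eqref{euler}, the critical points stay in a fixed compact set when $|\xi'|\le|\xi_0|$. By Lemma \ref{fill} there is $\eta>0$, independent of $R$ and $\ep$, such that there are exactly two of them, both nondegenerate, when $|\xi'|<\eta|\xi_0|$.

\smallskip\noindent\emph{Step 3: critical points on $M$.} Glue in $U=U_{R,\ep}$, $\ep>0$. This gives admissible metrics $K_t$ on all of $M$. Fix $\xi$ with $|\xi'|<\eta|\xi_0|$, and consider critical points $z_t$ of $s_{t,\xi}$ as $t\to0$. Along a subsequence, one of three things happens.
\begin{itemize}
\item $z_t$ stays away from $p$. Since $t^{1/c_1}s_{t,\xi}\to\xi_0s_0$, this accounts for $\nu$ points.
\item $\de_t^{-1}z_t$ stays bounded. By Step 2 this accounts for two points.
\item $z_t=\de_\rho y$ with $|y|=1$ and $t\ll\rho\ll1$. Then $(t/\rho)^{1/c_1}s_{t,\xi}\circ\de_\rho\to\xi_0z_1$ and $K_t\circ\de_\rho-\log\rho^2\to H-A$, contradicting \eqref{euler}.
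\end{itemize}
So $s_{t,\xi}$ has $\nu+2$ critical points for small $t$. The metrics form a definable family in $(t,R,\ep)$. By \S\ref{finite}, almost every section has at most $C_0$ critical points, with $C_0$ independent of these parameters.

\smallskip\noindent\emph{Step 4: the inner product.} Changing variables on $B'$,
$$t^2e^{-A}Q_{K_t}(s_{t,\xi})=\int_{\de_t^{-1}B'}|s_{t,\xi}\circ\de_t|^2e^{-U}dV_U+O(t^{2-2/c_1}).$$
Since $e^U$ is comparable to $1+\sum|z_j|^{2c_j}$, the integrand is bounded, by \eqref{weights}. The mass of $dV_U$ is at most the volume of $M$. So these forms converge to
$$Q_{R,\ep}(\xi)=\int_{\C^m}|\sigma_\xi|^2e^{-U_{R,\ep}}\,dV_{U_{R,\ep}}.$$

As $\ep\to0$, the potentials $U_{R,\ep}$ converge to $U_{R,0}$ in $C^2_{\rm loc}$ off $\{z_3=0\}$. They agree outside a compact set, so their volume forms have the same total mass. By Scheff\'e's lemma the volume forms converge in $L^1$, and $Q_{R,\ep}\to Q_{R,0}$. With Step 3 and Lemma \ref{cont},
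\begin{equation}\label{prob}
\I(L)\le\nu+2+C_0\operatorname{Prob}_{Q_{R,0}}\{|\xi'|\ge\eta|\xi_0|\}.
\end{equation}

Since $U_{R,0}\ge\log(R|z_1|^2)$, we have $Q_{R,0}(1,0)\le C/R$. In the variable $y=\sqrt R\,z_1$, the potential $U_{R,0}$ converges in $C^2_{\rm loc}$, as $R\to\infty$, to
$$U_\infty=\rmax\big(U_b(0,z_2,\dots,z_m),\ \log(1+|y|^2)\big).$$
This function is proper. Subtracting a small multiple of the squared norm therefore leaves a local minimum, near which $dV_{U_\infty}>0$. The functions $y$ and $z_2^{k_i}$ are linearly independent there, so
$$Q_{R,0}(\xi)\ge C^{-1}\big(|\xi_0|^2/R+|\xi'|^2\big)\qquad\text{for large }R.$$
Thus $\xi'$ has bounded variance, while the conditional variance of $\xi_0$ given $\xi'$ is at least $R/C$. The probability in \eqref{prob} tends to $0$ as $R\to\infty$.
\end{proof}

\subsection{Completion of the proof}
Let $(s_0,K_0)$ attain $\mu(L)$, with $K_0$ real analytic and positive. Take adapted coordinates at a point $p\in Z_{s_0}$. Let $\chi$ be a cutoff equal to $1$ near $p$ and supported where $|\sum z_j\d_jK_0|<\frac12$. For small $\kappa$, the metric $K=K_0+\kappa\chi\log|z|^2$ is positive off $p$, and $|\sum z_j\d_jK|<1$ on the support of $\chi$. So $(s_0,K)$ is a pointed pair of type $(\kappa,\dots,\kappa)$ with $\mu(L)$ critical points.

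Take $0<\kappa'<\kappa$ and an integer $n>1/\kappa'$, and glue in
$$U=\frac{\kappa'}n\log\big(|z_3-z_1^n|^2+(|z_2|^2+\dots+|z_m|^2)^n\big).$$
For fixed $z_1\ne0$, the only critical point of $U$ in the other variables is a nondegenerate minimum. By \eqref{slope}, the value of $z_1\d_1U$ there decreases from $\kappa'n>1$ to $\kappa'<1$, with nonzero derivative in $|z_1|$. So we have added one Morse--Bott critical circle, which projects diffeomorphically onto a circle $|z_1|=\text{const}$.

Add to the potential a small multiple of $\Re z_1$, cut off outside $B$, where the curvature is positive. This replaces the circle by two nondegenerate critical points. Replacing $z_3$ by $z_3-\lambda z_1^n$ keeps the coordinates adapted, and the new pole has type $\frac{\kappa'}n(n^2,n,1,n,\dots,n)$. Proposition \ref{conc} applies with $\nu=\mu(L)+2$. \qed

\section{Surfaces: Proof of Theorem \ref{general}(ii)}

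On a surface there is no spare coordinate $z_3$. We dig the valley along a holomorphic disc instead, and then shrink the disc to an arc.

Let $K_0$ be real analytic and positive. Let $(\zeta,w)$ be coordinates, with a frame, near a bidisc $\{|\zeta|\le R_0,\ |w|\le r_0\}$, where $r_0<1<R_0$. Let $\Delta=\{|\zeta|\le1,\ w=0\}$ and $\phi_s=K_0-\log|f|^2$. We define three counts:
\begin{itemize}
\item $n_0(s)$ is the number of zeros of $s$ in $\Delta$;
\item $n_1(s)$ is the number of critical points of $\phi_s|_\Delta$;
\item $n_2(s)$ is the number of critical points of $\phi_s|_{\d\Delta}$ at which the outward derivative of $\phi_s|_\Delta$ is negative.
\end{itemize}

\begin{prop}\label{disc}
Suppose that $Q(s)=\sum a_j|f(\zeta_j,0)|^2$ is positive definite, where the $\zeta_j$ are finitely many distinct points with $|\zeta_j|<1$, and $a_j>0$. Then
$$\I(L)\le\E_Q\big[\#\Crit(s,K_0)+1+n_0+n_1+n_2\big].$$
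\end{prop}

The proof occupies \S\S\ref{metrics}--\ref{onevar}. Sections span $1$-jets, so by Sard's theorem the genericity conditions imposed below hold for almost every $s$.

\subsection{The metrics}\label{metrics}
Fix radii $\max|\zeta_j|<r_1<r_2<r_3<1$ with $\tau:=r_3^2/(1+r_3^2)\ge\frac14$. Shrink $R_0$ so that $\tau(1+R_0^2)<1$.

The parameters are a small $c>0$, a number $R>1$ close to $1$, and an integer $l$. We let $l\to\infty$ first, and then $(c,R)\to(0,1)$. A quantity is \emph{negligible} if it is $O(l^{-k})$ for every $k$. Positive constants $C,c'$ may depend on $c$ and $R$, but those implied by $O(c)$ do not. Put
$$n=l^2,\quad\beta=c/n,\quad u=\zeta^n,\quad W=R^lw,\quad q=|W-u|^2,\quad b=\big(\tau(1+|\zeta|^2)\big)^{nl},$$
$$S_1=q+F(|W|^{2l},b),\qquad \Sigma=|u|^2+|W|^2+|W|^{2l},\qquad S_2=\Sigma^2/200.$$
Where $S_1=1$ we have $\Sigma\le6$, so $F(S_1,S_2)=S_1$ nearby. We may therefore define
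$$S=\begin{cases}S_1&\text{where }S_1\le1,\\ F(S_1,S_2)&\text{where }S_1\ge1,\end{cases}\qquad\psi=\beta\log S.$$
Then $\psi$ is admissible, and $S$ is convex in $W$, with Hessian bounded below by an absolute positive constant. Since $S_1\le3\Sigma+3$, there is an absolute constant $C_0$ such that $S=S_2$ and $\Sigma\ge10$ outside
$$\Omega=\{S\le C_0\}.$$
On $\{S\le2C_0\}$, the quantities $u$ and $|W|^{2l}$ are bounded, and the derivatives of $S$ in $(\zeta,W)$ of order at most $4$ are bounded by a power of $l$. Also
\begin{equation}\label{Oc}
|\psi|+|\d_\zeta\psi|=O(c)\qquad\text{where }S\ge1.
\end{equation}

Next we add wells at the points $\zeta_j$. Let
$$B=\beta\log b=cl\log\big(\tau(1+|\zeta|^2)\big),\qquad T=-B(r_1),\qquad\ep=e^{-l^2},$$
$$V=\sum_j\log(|\zeta-\zeta_j|^2+\de_j^2)-T,\qquad \de_j\in[l^{-7},l^{-4}].$$
Let $\chi_1(\zeta,W)$ be a fixed cutoff, equal to $1$ near $\{|\zeta|\le r_2,|W|\le\frac14\}$ and supported in $\{|\zeta|<r_3,|W|<\frac12\}$. Let $\chi(\zeta,w)$ be a fixed cutoff, equal to $1$ near $\Delta$ and supported in the bidisc. Our metric is
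$$K=K_0+\chi\psi',\qquad\psi'=\psi+\chi_1\,\ep\log\big(1+q\,e^{(V-\psi)/\ep}\big).$$

Consider the tube $Z=\{|\zeta|\le r_2,\ \sqrt q\le e^{-l^{5/2}}\}$. Since $\psi\ge\max(B,\beta\log q)$, we have $\psi\ge-T+c'l$ off $Z$. There $\psi'-\psi=O(e^{-1/\ep})$ in $C^4$, because the derivatives of $\psi$ are at most $e^{Cl^3}$. In $Z$ we have $|W|^{2l}\le b/e$, so
\begin{equation}\label{tube}
\psi=\beta\log(q+b),\qquad\psi'=\ep\log\big(e^{\psi/\ep}+e^{V'/\ep}\big),\qquad V':=V+\ep\log q,
\end{equation}
and $\psi'$ is plurisubharmonic. We write $\theta=e^{(V'-\psi')/\ep}\in[0,1)$ for the weight of the second term.

On the support of $d\chi$, both $\psi$ and $d\psi$ are $O(c)$. Hence $K$ has positive curvature for small $c$.

Divide the $\zeta$-disc into $n$ sectors of angle $2\pi/n$. On each one, $\zeta^n$ and hence $K$ belong to a definable family in which $l$ is a real parameter. By \S\ref{finite},
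\begin{equation}\label{crude}
\#\Crit(s,K)\le Cl^2\quad\text{almost surely.}
\end{equation}

\subsection{The inner product}

\begin{lem}\label{inner}
The $\de_j$ can be chosen so that $l^{-10}e^{-T}Q_K\to Q$ as $l\to\infty$.
\end{lem}

\begin{proof}
We study the measure $\lambda=e^{-K}dV_K$ on the bidisc. The mass of $dV_K$ is bounded, so the complement of $Z$ has $\lambda$-mass $O(e^T)$.

At points of $Z$ where $\psi'<V-1$ we have $\log q<-1/\ep$, so $v=\log|w-R^{-l}\zeta^n|^2$ is below $-1/\ep$. We use the Chern--Levine--Nirenberg inequality \cite[III.3.11]{De}: for plurisubharmonic $v$ and $K$,
$$\int|v|\,dV_K\le C\|v\|_{L^1}\|K\|_\infty^2,$$
where the integral is over a compact set and the norms are over a neighborhood of it. As $\|K\|_\infty\le Cl$, these points have $dV_K$-mass at most $Cl^2\ep$. Their $\lambda$-mass is at most $e^{Cl}\ep$, which tends to $0$.

On the rest of $Z$ we have $e^{-K}\le Ce^{-V}$. So the complement of any fixed neighborhood of the points $(\zeta_j,0)$ has mass $O(e^T)$. Fixed disjoint neighborhoods of these points have masses $\lambda_j\le Ce^T\de_j^{-2}$.

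For a lower bound, \eqref{tube} gives
$$i\d\bar\d K\ \ge\ \theta\,i\d\bar\d V+\ep^{-1}\theta(1-\theta)\,i\d(\psi-V')\wedge\bar\d(\psi-V').$$
Let $|\zeta-\zeta_j|\le\de_j$, so that $B\le V-c'l$. Near $\log q=V/\beta$, the function $\psi-V'$ crosses zero with slope asymptotic to $\beta$ in $\log q$. Thus $|\psi-V'|\le\ep$ on an interval of values of $\log q$ of length at least $\ep/\beta$, and there $\psi'=V+o(1)$. Squaring the inequality and integrating gives $\lambda_j\ge c'\beta e^T\de_j^{-2}$.

Consequently $\lambda_j>a_jl^{10}e^T$ when $\de_j=l^{-7}$, and $\lambda_j<a_jl^{10}e^T$ when $\de_j=l^{-4}$, whatever the other $\de_i$ are. By the Poincar\'e--Miranda theorem we can arrange $\lambda_j=a_jl^{10}e^T$ for all $j$.
\end{proof}

It remains to bound $\E_Q\#\Crit(s,K)$.

\subsection{Critical points outside $\Omega$}\label{outside}
Here $K=K_0+\chi\beta\log S_2$. This is a definable family in $(l,c,R)$, since $\Sigma$ depends only on $|\zeta|$ and $|w|$. So it suffices to count in the limit for a fixed generic $s$. We assume that $(s,K_0)$ is regular, with no critical points on $\{w=0\}$ or $\{|\zeta|=1\}$. We also assume that $s|_{w=0}$ has simple zeros, and that $\phi_s|_{w=0}$ is Morse with no critical points on $\d\Delta$.

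Off a fixed neighborhood of $\{w=0\}$, the perturbation $\chi\psi$ is $O(c)$ in $C^1$, and it is $O(c)$ in $C^2$ away from $\{|\zeta|=1\}$. This region contributes $\#\Crit(s,K_0)$.

By \eqref{Oc}, every other critical point is near a critical point $\zeta^*$ of $\phi_s|_{w=0}$, and $\d_w\phi_s(\zeta^*,0)\ne0$. If $|\zeta^*|>1$, then $|u|^2$ dominates $\Sigma$ and $\d_w\psi\to0$, so there is no such point. If $|\zeta^*|<1$, then $\Sigma\ge10$ makes $w\d_w\psi$ comparable to $c/l$. So $y=lw/c$ lies in a compact subset of $\C^*$. The equations converge in $C^1$ to
$$\d_\zeta\phi_s(\zeta,0)=0,\qquad\d_w\phi_s(\zeta,0)+2/y=0,$$
which have one nondegenerate solution near $\zeta^*$.

The region outside $\Omega$ thus contributes at most $\E_Q[\#\Crit(s,K_0)+n_1]$ in the limit.

\subsection{Reduction to one variable}\label{reduce}
In $\Omega$ write $P=\d_\zeta\psi'$ and $\eta=\d_w\psi'$. We first discard the critical points with $|\eta|>l^9$.

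The vector field $X=\d_\zeta+n\zeta^{n-1}\d_W$ annihilates $q$. Where $S\le1$ we have
$$S^{1/2l}\ge\max\big(|W|,\ |u|/2,\ 2^{-n}\big)\ge|\zeta|^{n-1}/4.$$
It follows that $|XS|\le Cnl\,S$ there, and the same bound is clear on the rest of $\Omega$. Since $|\d V|\le Cl^7$, we get $|X\psi'|\le Cl^7$ on $\Omega$, that is,
$$|P|\le Cl^7+CnR^{-l}|\eta|.$$
Let $\|s\|=1$. At a critical point with $|\eta|>l^9$, the two equations give $|f|\le C/|\eta|$ and then $|\d_\zeta f|\le Cl^{-2}$. Since $w$ is negligible in $\Omega$, we have $|f|+|\d_\zeta f|\le Cl^{-2}$ at some point of an $l^{-2}$-net of the disc $\{w=0\}$. The net has $O(l^4)$ points, and at each of them this has probability $O(l^{-8})$. By \eqref{crude}, such critical points contribute $O(l^{-2})$ to the expectation.

For the others we use $\eta$ as a coordinate. Let
$$\psi_0(\zeta)=\beta\log\min_WS,\qquad D=\{\zeta:\min_WS\le C_0\}.$$

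\begin{lem}\label{fiber}
For $\zeta\in D$ and $|\eta|\le l^9$, the equation $\d_w\psi'=\eta$ has a unique solution $w(\zeta,\eta)$ in $\{S\le2C_0\}$. The functions $w(\zeta,\eta)$ and $\psi'(\zeta,w(\zeta,0))-\psi_0(\zeta)$ are negligible in $C^2$.
\end{lem}

\begin{proof}
For $\psi$ in place of $\psi'$, and $|\eta|\le2l^9$, the equation is
$$\d_WS=\beta^{-1}R^{-l}\eta S.$$
By convexity, $W\mapsto\d_WS$ has a uniformly Lipschitz inverse. The right side is negligible in $C^2$ on the convex set $\{S\le2C_0\}$. The contraction principle gives a unique solution $W$, whose $C^2$ norm is polynomial in $l$. So $w=R^{-l}W$ is negligible. For $|\zeta|>r_2$ the same argument applies to $\psi'$, since $\psi'-\psi=O(e^{-1/\ep})$.

Let $|\zeta|\le r_2$. By \eqref{tube} the solutions for $\psi$ lie in $Z$, so there are no solutions for $\psi'$ off $Z$. In $Z$ the equation is
$$\overline{(W-u)}\,(1-\theta)\Big(\frac\beta{q+b}+\ep e^{(V-\psi)/\ep}\Big)=R^{-l}\eta.$$
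The two terms on the left have the same argument. The second has modulus $\ep\theta/\sqrt q$, which forces $\theta\le\frac12$. The first then forces $\sqrt q\le2b/\beta$. Put
$$\kappa=\beta/b+\ep e^{(V-B)/\ep},\qquad\alpha=\beta/(b\kappa),\qquad Y=\kappa(W-u).$$
The equation becomes $\bar YJ=R^{-l}\eta$, where
$$J=(1-\theta)\big(\alpha(1+q/b)^{-1}+(1-\alpha)(1+q/b)^{-\beta/\ep}\big).$$
Since $b\le e^{-c'l^3}$, we have $J\ge\frac14$ at any solution, and so $|Y|\le1$.

On $|Y|\le1$ we have $q/b\le b/\beta^2$ and $\theta\le b/(\ep\beta)$. Each derivative in $(\zeta,Y)$ increases these bounds by at most a factor $l^C/\ep$. Thus $J-1$ is negligible in $C^2$, and likewise $1/\kappa$. There is therefore a unique solution $Y$, and $w=R^{-l}(u+Y/\kappa)$ is negligible in $C^2$. For $\eta=0$ it is $W=u$, where $\psi'=B=\psi_0$.
\end{proof}

The Legendre transform $\psi^*(\zeta,\eta)=\psi'-2\Re(\eta w)$, evaluated at $w=w(\zeta,\eta)$, satisfies $\d_\eta\psi^*=-w$ and $\d_\zeta\psi^*=P$. Integrating the first identity shows that $\psi^*-\psi_0$ is negligible in $C^2$. Hence $P-\d_\zeta\psi_0$ is negligible in $C^1$.

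The remaining critical points in $\Omega$ correspond injectively to zeros in $D\times\{|\eta|\le l^9\}$ of
$$G(\zeta,\eta)s=\big(\d_\zeta f-(\d_\zeta K_0+P)f,\ \ \d_wf-(\d_wK_0+\eta)f\big)\big|_{w=w(\zeta,\eta)}.$$
Define $G_0$ in the same way, with $w=0$ and with $\d_\zeta\psi_0$ in place of $P$. Both have uniformly bounded right inverses, because $1$-jets are spanned. Their difference is negligible in $C^1$. Their $C^1$ norms are polynomial in $l$, by the description of $\psi_0$ in \S\ref{onevar}. By \eqref{KR}, their expected numbers of zeros differ by $o(1)$.

For generic $s$, a zero of $G_0s$ is determined by $\zeta$, and $\zeta$ is a critical point of $\phi_s(\cdot,0)+\psi_0$ in $D$.

\subsection{The count in one variable}\label{onevar}
The function $\psi_0$ is radial and definable in $(l,c)$. Fix $r_4\in(r_3,1)$. There are three ranges.

(a) Let $|\zeta|\le r_4$ and $F_0=F(|u|^{2l},b)$. Put $W=u+\sqrt{F_0}\,Y$. Since $\sqrt{F_0}\le e^{-c'l^3}F_0^{1/2l}$, the function $S/F_0-1-|Y|^2$ is negligible in $C^3$ on $|Y|\le1$. So $\psi_0-\beta\log F_0$ is negligible in $C^2$. Therefore
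$$\psi_0/l\to\psi_\infty=c\log\max\big(|\zeta|^2,\tau(1+|\zeta|^2)\big)$$
in $C^2$ away from $|\zeta|=r_3$, and $\zeta\d_\zeta\psi_0\ge c'l$ near that circle.

(b) If $|\zeta|\ge r_4$ and $\min_WS\le1$, then $b$ plays no role at the minimum, and \eqref{slope} gives
$$\zeta\d_\zeta\psi_0=c\Big(1+\frac{l-1}{1+l\sigma}\Big),\qquad|\zeta|^n=(\sigma/l)^{1/(2l-2)}(1+\sigma).$$

(c) If $1\le\min_WS\le C_0$, then $\d_\zeta\psi_0=O(c)$ by \eqref{Oc}.

In each range the $C^2$ norm of $\psi_0$ is polynomial in $l$. In (c) this follows from the bounds on $S$ and its uniform convexity.

Now fix a generic $s$ as in \S\ref{outside}. Assume also that $\phi_s|_{\d\Delta}$ is Morse, and that $s|_\Delta$ has no zeros with $|\zeta|\in\{0,r_3,1\}$. Choose $r_4$ so that $\{r_4\le|\zeta|\le1\}$ contains no zeros of $s$ and no critical points of $\phi_s|_\Delta$.

In range (a) there are no critical points near $|\zeta|=r_3$. Elsewhere the equation, divided by $l$, converges in $C^1$ to $f\,\d_\zeta\psi_\infty=0$. This has $1+n_0$ solutions, all nondegenerate.

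In the other ranges $|\zeta\d_\zeta\phi_s|$ is bounded above and below independently of $c$. For small $c$ this excludes (c), and in (b) it confines $\sigma$ to a compact subset of $(0,\infty)$. In the variables $\vartheta=\arg\zeta$ and $\sigma$, the equation converges in $C^1$ to
$$e^{i\vartheta}\d_\zeta\phi_s(e^{i\vartheta},0)+c(1+1/\sigma)=0.$$
This has at most $n_2$ solutions, all nondegenerate.

By \S\ref{finite}, the region $\Omega$ contributes at most $\E_Q[1+n_0+n_2]$ in the limit. With \S\ref{outside} and Lemma \ref{inner}, this proves Proposition \ref{disc}. \qed

\subsection{From discs to arcs}

\begin{lem}\label{arc}
Let $I$ be a real segment of the $x$-axis in a chart $(x,w)$. Let $Q$ be a positive definite sum of weighted evaluations at points of $I$, and let $n_I(s)$ be the number of local maxima of $|s|_{K_0}$ on $I$, endpoints included. Then
$$\I(L)\le\E_Q\big[\#\Crit(s,K_0)+2n_I\big].$$
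\end{lem}

\begin{proof}
Normalize $I=[-1,1]$. Apply Proposition \ref{disc} to the ellipse bounded by $x=\cos(\vartheta+i\de)$, whose Riemann map extends across the boundary. Let $\de\to0$. The three counts are uniformly bounded by \S\ref{finite}, and for generic $s$ we eventually have $n_0=n_1=0$.

The restriction of $\phi_s$ to the boundary converges in $C^2$ to the Morse function $\phi_s(\cos\vartheta,0)$. An interior critical point of $\phi_s|_I$ gives two critical points on the boundary. Their outward normals are nearly opposite, so exactly one counts in $n_2$. An endpoint gives one, which counts exactly when the endpoint is a local minimum of $\phi_s|_I$. There are $n_I$ local minima and $n_I-1$ interior local maxima, so $1+n_2\to2n_I$.
\end{proof}

\subsection{Completion of the proof}
Let $(s_0,K_0)$ attain $\mu(L)$, and put $k=d-1$. The sections restrict to a $k$-dimensional space on the connected curve $Z_{s_0}$. At a point where their Wronskian is nonzero, their orders of vanishing are $0,\dots,k-1$. Take coordinates $(x,y)$ there with $s_0=ye$, and put $w=y-x^k$. We obtain a basis $f_0e,\dots,f_ke=s_0$ with $f_j(x,0)=x^j+O(x^{j+1})$ in the chart $(x,w)$.

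For small $t>0$ put
$$\sigma_j=t^{(k+1-j)^2},\qquad x_j=t^{2(k+1-j)},\qquad Q(s)=\sum_{j=0}^k\frac{|f(x_j,0)|^2}{(\sigma_jx_j^j)^2},\qquad I=[x_0,x_k].$$
Since $\sigma_ix_j^i/(\sigma_jx_j^j)=t^{(i-j)^2}$, the matrix of $Q$ in the basis $\sigma_jf_je$ tends to the identity as $t\to0$. So we may take $f=\sum\xi_j\sigma_jf_j$ with independent standard Gaussians $\xi_j$. Then $s/\sigma_k\to\xi_ks_0$, and $\#\Crit(s,K_0)\to\mu(L)$.

To find $n_I$, let $\rho_j=\sigma_j/\sigma_{j+1}$, so that $x_j\ll\rho_j\ll x_{j+1}$. Where one term $\sigma_jx^j$ with $j\ge1$ dominates, $x\frac d{dx}\log|s|_{K_0}\to j>0$. In particular, the right endpoint is a local maximum. For $x\ll\rho_0$ we have $\rho_0\frac d{dx}\log|s|_{K_0}\to\Re(\xi_1/\xi_0)$, so the left endpoint is a local maximum with limiting probability $\frac12$.

At the remaining scales $x=\rho_jr$, the normalized function $|s|^2_{K_0}$ converges in $C^2$ to $r^{2j}|r-\alpha|^2$, where $\alpha=-\xi_j/\xi_{j+1}$. For $j=0$ this has no interior maximum. For $j\ge1$ its positive critical points solve
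$$(j+1)r^2-(2j+1)r\Re\alpha+j|\alpha|^2=0.$$
So there is one local maximum if $|\arg\alpha|<\arcsin\frac1{2j+1}$, and none if the reverse inequality holds. The argument of $\alpha$ is uniformly distributed. By \S\ref{finite} and Lemma \ref{arc},
$$\I(L)\le\mu(L)+3+\frac2\pi\sum_{j=1}^{k-1}\arcsin\frac1{2j+1}\le\mu(L)+3+\frac{\log k}\pi,$$
because $\arcsin\frac1{2j+1}\le\operatorname{artanh}\frac1{2j+1}=\frac12\log\frac{j+1}j$. \qed

\section{The range of the expected number}

\subsection{Unboundedness: End of the proof of Theorem \ref{general}}
The positive potentials form a convex set, so by Lemma \ref{cont} the values of $\N$ form an interval.

Given $n\ge d$, choose $n$ points $p_j$ such that no nonzero section vanishes at all of them. With local coordinates $z^{(j)}$ and cutoffs $\chi_j$ at these points, put
$$K_t=K_0+\kappa\sum_j\chi_j\log(|z^{(j)}|^2+t^2).$$
For a fixed small $\kappa$ this is positive for all $0<t\le1$. The forms $t^{2\kappa}Q_{K_t}$ are bounded. Integrating over $|z^{(j)}|\le t$ shows that each of their limits as $t\to0$ dominates a positive multiple of $\sum|s(p_j)|^2$, and so is positive definite. If $s(p_j)\ne0$, then $|s|_{K_t}$ has a local maximum near $p_j$ for small $t$. By Fatou's lemma, $\liminf\N(K_t)\ge n$. \qed

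\subsection{Proof of Theorem \ref{exact}}
The value of $\mu$ was found in \S\ref{s-mu}. For $m,N\ge3$, Propositions \ref{pair} and \ref{conc} give $\I=\mu_{m,N}$. It remains to show that this value is not attained.

Let $h$ be positive. Since $\ocal(N)$ spans $2$-jets, there is a section $s_1$ whose norm has a nondegenerate local maximum at a given point. Since $N\ge3$, there is a section $s_2\ne0$ with zero $2$-jet there. For large $\Lambda$, the norm of $s_1+\Lambda s_2$ still has this local maximum, and has a larger maximum elsewhere. So an open set of sections has at least two local maxima. As $b_0=1$, the Morse inequalities of \S\ref{lower} are strict on this set, and $\N(h)>\mu_{m,N}$. \qed

\subsection{Proof of Corollary \ref{conj}}
For $N=1$, every nonzero section has exactly one Fubini--Study critical point, which is the least possible number. The case $N=2$ was settled in \S\ref{lower}, and the case $m,N\ge3$ by Theorem \ref{exact}.

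For $m=2$ and $N\ge3$ we have $\mu_{2,N}=N^2-3N+5$, so
$$\I(\ocal(N))\le N^2-3N+8+\frac1\pi\log\frac{N(N+3)}2<N^2-2N+6.$$
The value \eqref{FS} exceeds $N^2-2N+6$ by
$$\frac{32N^5-123N^4+69N^3+94N^2-100N+24}{(3N-2)^3}.$$
This equals $246/343$ for $N=3$, and is clearly positive for $N\ge4$. \qed

\subsection{The projective line: Proof of Theorem \ref{curve}}
Let $N=5n$ and $4<c<5$. Let $P=\prod_{j=1}^n(z-p_j)$ have simple roots and simple critical points. Put $s_0=P^5$ and
$$K_t=c\sum_j\log(|z-p_j|^2+t^2)+(5-c)\,n\log(1+\eta^2|z|^2).$$
At $t=0$, the squared norm of $s_0$ is a power of $|P|^2(1+\eta^2|z|^2)^{-n}$. For small $\eta>0$, rescaling by $\eta$ shows that this has exactly $n$ critical points, all nondegenerate: $n-1$ near those of $P$, and one near $\infty$. Fix such an $\eta$.

For $0\le i\le4$, let $f_{ji}$ be a section with $4$-jet $(z-p_j)^i$ at $p_j$ and zero $4$-jet at the other roots. Write
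$$s=\xi_0s_0+\sum\xi_{ji}t^{c-i}f_{ji},\qquad g_j(y)=\sum_i\xi_{ji}y^i.$$
The substitution $z=p_j+ty$ shows that, for some positive constants $C_j$,
$$Q_{K_t}(s)\to C_0|\xi_0|^2+\sum_jC_j\int_\C|g_j|^2(1+|y|^2)^{-c-2}\,dy\qquad(t\to0).$$

Fix a generic $\xi$. Away from the $p_j$, the section $s$ has $n$ critical points for small $t$. At distance of order $t$ from $p_j$, it has those of $g_j$ for the potential $c\log(1+|y|^2)$. At distance of order $t^{c-4}$, the limit is $y^4(\alpha_1+\alpha_2y)$ with potential $c\log|y|^2$, which has one nondegenerate critical point. At all other scales the limit is $y^4$ or $y^5$ with that potential, and there is none.

Now let $c\to4$. The law of $g_j$ tends to the Fubini--Study ensemble of $\ocal(4)$, whose expected number of critical points is $26/5$. The critical points of $g_j$ tend to its Fubini--Study critical points, except for one additional point at which $1/y$ is of order $c-4$. By \S\ref{finite},
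$$\I(\ocal(N))\le n+n\Big(1+1+\frac{26}5\Big)=\frac{41}{25}N.$$
This is less than $\frac{5N^2-8N+4}{3N-2}$ when $N^2-59N+50>0$. \qed

\end{document}
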